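\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{microtype,amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\E{\mathbb{E}}
\newcommand\Ot{\widetilde{O}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\renewcommand\phi\varphi

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[An elementary proof of Erd\H{o}s--Kac for $s(n)$]{An elementary proof of the Erd\H{o}s--Kac law for sums of proper divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $s(n)=\sigma(n)-n$. Pollack and Troupe showed that the number of distinct prime factors of $s(n)$ obeys the Erd\H{o}s--Kac law. Their argument rests on the Bombieri--Vinogradov theorem and the Brun--Titchmarsh inequality. We give a short proof that uses nothing about primes in arithmetic progressions: one application of the Cauchy--Schwarz inequality reduces the moment calculation to the Chinese remainder theorem. The proof also covers $n-\phi(n)$, $n+\tau(n)$, and the sum of the prime divisors of $n$.
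\end{abstract}
\maketitle

\section{Introduction}
For a positive integer $n$, let $s(n)=\sigma(n)-n$ be the sum of the divisors of $n$ other than $n$ itself. A theorem of Davenport \cite{Dav33} implies that $s(n)$ usually has about the same size as $n$, and a good deal of recent work asks whether it also factors like a random integer of that size. Pollack \cite{Pol14} bounded how often $s(n)$ is prime, and Troupe \cite{Tro20} found the order of magnitude of the number of $n\le x$ for which it is a sum of two squares. Troupe \cite{Tro15} also proved that $\omega(s(n))$ is normally about $\log\log n$, where $\omega$ counts distinct prime factors.

Pollack and Troupe \cite{PT23} sharpened this last result to the following analogue of the theorem of Erd\H{o}s and Kac \cite{EK40}. Our purpose is to give a simpler proof.

\begin{thm}\label{thm:main}
For every fixed real $u$,
\[ \lim_{x\to\infty}\frac1x\,\#\Big\{1<n\le x:\ \frac{\omega(s(n))-\log\log x}{\sqrt{\log\log x}}\le u\Big\}=\frac{1}{\sqrt{2\pi}}\int_{-\infty}^{u}\mathrm{e}^{-t^2/2}\,\mathrm{d}t. \]
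\end{thm}

From \cite{PT23} we keep the overall plan, which goes back to Billingsley \cite{Bil69}: discard the very small and very large primes, and compute moments for the rest. We also keep the observation that, for a prime $P\nmid m$,
\begin{equation}\label{eq:linear}
s(mP)=\ell_m(P),\qquad\text{where}\quad \ell_m(v):=s(m)v+\sigma(m).
\end{equation}
Pollack and Troupe fix $m$ and count the primes $P$ with $d\mid\ell_m(P)$. This calls for the theorems of Bombieri--Vinogradov and Brun--Titchmarsh, along with a separate treatment of each way in which $d$ can share factors with $s(m)$ and $\sigma(m)$.

We put the sum on $m$ inside instead, and then forget that $P$ is prime. After Cauchy--Schwarz, it remains to show that two forms $\ell_m(v)$ and $\ell_{m'}(v)$ have nearly independent prime factors as $v$ runs over \emph{all integers} in an interval. This follows from the Chinese remainder theorem unless $\sigma(m)/m=\sigma(m')/m'$, which is rare. Forgetting primality costs a power of $\log x$, but we can afford that, because the primes we count exceed every power of $\log x$. The smaller primes are removed by a union bound. Only two results are quoted:
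\begin{itemize}
\item Mertens' estimate $\sum_{p\le t}1/p=\log\log t+O(1)$, for $t\ge 3$;
\item the method of moments: if every moment of a sequence of random variables tends to the corresponding moment of the standard normal law, then the sequence tends to that law in distribution \cite[Theorem 30.2]{Bil95}.
\end{itemize}

Removing a primality condition by Cauchy--Schwarz is the familiar device of Vinogradov for bilinear sums. That two independent variables can be enough for an Erd\H{o}s--Kac law is known from work of Erd\H{o}s, Maier, and S\'ark\"ozy \cite{EMS87} on sums $a+b$, and of Elliott and S\'ark\"ozy \cite{ES97} on numbers $ab+1$. Pairs of the forms $\ell_m$ appear in Luca and Pomerance's study of the range of $s$ \cite{LP15}. Pollack and Singha Roy \cite{PSR}, working on powerfree values of $s(n)$, use both that $\gcd(n,\sigma(n))$ is usually free of large primes and that $\sigma(m)/m$ seldom repeats a value. We need only crude versions of these two facts, and we prove them below.

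The last section extends the argument to the three other functions featured in \cite{PT23}.

\subsection*{Notation}
The letters $p,q,P$ always denote primes, and $P^+(n)$ is the greatest prime factor of $n$, with $P^+(1)=1$. ``Almost all $n\le x$'' means all but $o(x)$ of them, as $x\to\infty$. We write $\Ot(B)$ for a quantity that is $O(B(\log x)^C)$. Here $C$, the implied constant, and the point beyond which $x$ counts as large may depend on the order of the moment being considered, but on nothing else. We often use that a nonzero integer of size $x^{O(1)}$ has $O(\log x)$ prime factors.

\section{Outline}
For large $x$, put
\[ L=\log\log x,\qquad K=\lfloor L^{1/5}\rfloor,\qquad y=\mathrm{e}^{L^2},\qquad z=x^{1/K^2}. \]
Then $y$ outgrows every fixed power of $\log x$, while $y^{K^2}<z$. Let $\cP$ be the set of primes in $(y,z]$, and let $W(t)$ be the number of primes in $\cP$ dividing $t$. By Mertens' estimate,
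\begin{equation}\label{eq:mu}
\mu:=\sum_{p\in\cP}\frac1p=L+O(\log L).
\end{equation}
We will compare $W(s(n))$ with a Poisson variable of mean $\mu$. First we set aside some atypical $n$.

\begin{lem}\label{lem:typical}
Almost all $n\le x$ have both of the following properties.
\begin{enumerate}
\item[(i)] Each of the intervals $(y^K,y^{K^2}]$ and $(z^K,x]$ contains a prime factor of $n$.
\item[(ii)] If $p>y$ divides $n$, then $p^2\nmid n$ and $p\nmid\sigma(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) we use Tur\'an's argument \cite{Tur34}. Take either interval. The sum $h$ of the reciprocals of its primes is $\log K+O(1)$. If $\nu(n)$ counts those of its primes that divide $n$, then $\sum_{n\le x}\nu(n)\ge xh-x$ and $\sum_{n\le x}\nu(n)^2\le xh+xh^2$. Hence $\sum_{n\le x}(\nu(n)-h)^2\le 3xh$, and so $\nu(n)=0$ for at most $3x/h=o(x)$ integers $n\le x$.

Only $O(x/y)$ integers $n\le x$ are divisible by the square of a prime $p>y$. Any other $n$ failing (ii) is of the form $pr$, where $r<x/y$ and $p$ divides $\sigma(n)=(p+1)\sigma(r)$. Then $p\mid\sigma(r)$, which leaves $O(\log x)$ choices of $p$ for each $r$. So $O(x\log x/y)=o(x)$ integers fail (ii).
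\end{proof}

Next we dispose of the primes below $\cP$.

\begin{lem}\label{lem:small}
For almost all $n\le x$, fewer than $2K$ primes $p\le y$ divide $s(n)$.
\end{lem}

\begin{proof}
Put $Y=y^{K^2}$ and $H=\sum_{p\le y}1/p$, so that $H\ll\log L=o(K)$. At most $xH/K=o(x)$ integers $n\le x$ have $K$ or more prime factors up to $y$, and we ignore them. By Lemma \ref{lem:typical}, we may also suppose that $n=mq$, with $y^K<q\le Y$ and $q\nmid m$.

If $s(n)=\ell_m(q)$ has at least $2K$ prime factors up to $y$, then some $K$ of them do not divide $m$. Let $d$ be their product. No prime factor of $d$ divides both coefficients of $\ell_m$, since the coefficients differ by $m$. So, given $m$ and $d$, the condition $d\mid\ell_m(q)$ confines $q$ to at most one class modulo $d$. As $d<q\le\min\{x/m,Y\}$, there are at most $\min\{x/m,Y\}/d$ possible $q$. Now
\[ \sum_d\frac1d\le\frac{H^K}{K!}\le\Big(\frac{\mathrm{e}H}{K}\Big)^K\le 2^{-K},\qquad \sum_{m\le x}\min\{x/m,Y\}\le x(1+\log Y)\ll xL^3, \]
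where $d$ runs over all products of $K$ distinct primes up to $y$. The number of $n$ in question is therefore $O(xL^3 2^{-K})=o(x)$.
\end{proof}

We now choose the sample space. Let
\begin{align*}
\cM&=\{m\le x:\ P^+(m)>y,\text{ and no prime $p>y$ divides both $m$ and $\sigma(m)$}\},\\
I_m&=\{v\in\mathbb{Z}:\ \max\{z^K,P^+(m)\}<v\le x/m\},\\
\Omega&=\{mP:\ m\in\cM,\ P\in I_m\}.
\end{align*}
An element $n$ of $\Omega$ has just one such representation, because $P=P^+(n)$. Every $n\le x$ with properties (i) and (ii) lies in $\Omega$. Indeed, take $P=P^+(n)>z^K$ and $m=n/P$. Then (i) gives $P^+(m)>y$, while (ii) gives $P\nmid m$ and, since $\sigma(m)\mid\sigma(n)$, the other condition defining $\cM$. Thus $\#\Omega\sim x$.

Let $W_k=W(W-1)\cdots(W-k+1)$, with $W_0=1$. So $W_k(t)$ is the number of ordered $k$-tuples of distinct primes in $\cP$ that divide $t$. The following estimate is proved in \S\ref{sec:moments}.

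\begin{prop}\label{prop:moments}
For every fixed integer $k\ge1$,
\[ \sum_{n\in\Omega}\big(W_k(s(n))-\mu^k\big)=\Ot(x/\sqrt{y}). \]
\end{prop}

To deduce Theorem \ref{thm:main}, let $X=W(s(n))$ with $n$ uniform on $\Omega$, and let $Z$ be Poisson with mean $\mu$. The $k$th factorial moment of $Z$ is $\mu^k$, and by Proposition \ref{prop:moments}, that of $X$ is $\mu^k+\Ot(y^{-1/2})$. For fixed $r$, the polynomial $((t-\mu)/\sqrt\mu)^r$ is a linear combination of the falling factorials $t(t-1)\cdots(t-k+1)$, $0\le k\le r$, with coefficients $\Ot(1)$. So the $r$th moments of $(X-\mu)/\sqrt\mu$ and $(Z-\mu)/\sqrt\mu$ differ by $\Ot(y^{-1/2})=o(1)$. The moments of the latter tend to those of the standard normal law, since
\[ \E\big[\mathrm{e}^{w(Z-\mu)/\sqrt\mu}\big]=\exp\big(\mu(\mathrm{e}^{w/\sqrt\mu}-1-w/\sqrt\mu)\big)\to \mathrm{e}^{w^2/2} \]
uniformly for complex $|w|\le1$. By the method of moments, $(X-\mu)/\sqrt\mu$ tends in distribution to the standard normal law.

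Finally, $s(n)\le x^2$ has at most $2K^2$ prime factors exceeding $z$. Together with Lemma \ref{lem:small}, this shows that for almost all $n\le x$,
\[ 0\le\omega(s(n))-W(s(n))\le 2K+2K^2=o(\sqrt L). \]
In view of \eqref{eq:mu} and $\#\Omega\sim x$, Theorem \ref{thm:main} follows.

\section{The remaining step: Proof of Proposition \ref{prop:moments}}\label{sec:moments}
Fix $k$, and put $G(t)=W_k(t)-\mu^k$. For positive integers $t\le x^{O(1)}$, each of $W_0(t),\dots,W_k(t)$ and $G(t)$ is $\Ot(1)$. We begin by showing that the values of $G$ along two nonproportional linear forms are almost uncorrelated.

\begin{lem}\label{lem:pair}
Let $\ell(v)=av+b$ and $\ell'(v)=a'v+b'$, where $a,b,a',b'$ are positive integers not exceeding $x^2$. Assume that $\Delta:=ab'-a'b\ne0$, and that no prime exceeding $y$ divides $\gcd(a,b)$ or $\gcd(a',b')$. If $z^K\le V\le x$ and $I$ is a set of consecutive integers in $(V,2V]$, then
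\[ \sum_{v\in I}G(\ell(v))\,G(\ell'(v))=\Ot(V/y). \]
\end{lem}

\begin{proof}
It is enough to show that for $i,j\in\{0,k\}$,
\begin{equation}\label{eq:mixed}
\sum_{v\in I}W_i(\ell(v))\,W_j(\ell'(v))=\mu^{i+j}\,\#I+\Ot(V/y),
\end{equation}
since on multiplying out $G(\ell(v))G(\ell'(v))$ the four main terms cancel.

Call $p\in\cP$ \textsf{bad} if $p\mid aa'\Delta$, and \textsf{good} otherwise. There are $O(\log x)$ bad primes. By the hypothesis on the gcds, each of them divides $\ell(v)\ell'(v)$ only for $v$ in at most two residue classes, and so for $O(V/y)$ values of $v\in I$. Hence, counting only good primes in $W_i$ and $W_j$ changes the left side of \eqref{eq:mixed} by $\Ot(V/y)$.

No good prime divides both $\ell(v)$ and $\ell'(v)$, because $a\ell'(v)-a'\ell(v)=\Delta$. So the modified summand is the number of tuples $(p_1,\dots,p_{i+j})$ of distinct good primes in which the first $i$ divide $\ell(v)$ and the last $j$ divide $\ell'(v)$. By the Chinese remainder theorem, a given tuple is counted precisely when $v$ lies in one particular class modulo $p_1\cdots p_{i+j}$. There are at most $z^{2k}$ tuples, so the modified sum is
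\[ \#I\sum_{\substack{p_1,\dots,p_{i+j}\\ \text{good, distinct}}}\frac{1}{p_1\cdots p_{i+j}}+O(z^{2k}). \]
Here $z^{2k}\le z^{K-1}\le V/y$. Sum over one prime at a time. Each runs through all of $\cP$ except for $O(\log x)$ primes, all larger than $y$, and so contributes a factor $\mu+O(\log x/y)$. Thus the sum over tuples is $\mu^{i+j}+\Ot(1/y)$, which gives \eqref{eq:mixed}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
For integers $v$, define
\[ T(v)=\sum_{m\in\cM:\ v\in I_m}G(\ell_m(v)). \]
By \eqref{eq:linear}, the sum to be estimated is $\sum_P T(P)$, which in absolute value is at most $\sum_{z^K<v\le x}|T(v)|$. Cover $(z^K,x]$ by $O(\log x)$ intervals $(V,2V]$ with $z^K\le V\le x$. It suffices to show that each contributes $\Ot(x/\sqrt y)$. Put $M=x/V$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\Big(\sum_{V<v\le2V}|T(v)|\Big)^2\ll V\sum_{V<v\le 2V}T(v)^2
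=V\sum_{\substack{m,m'\in\cM\\ m,m'\le M}}\ \sum_{\substack{v\in I_m\cap I_{m'}\\ V<v\le2V}}G(\ell_m(v))\,G(\ell_{m'}(v)).
\end{equation}
For $m\in\cM$, the coefficients of $\ell_m$ lie in $[1,x^2]$, and their gcd is $\gcd(m,\sigma(m))$, which has no prime factor exceeding $y$. The determinant of $\ell_m$ and $\ell_{m'}$ is
\[ \Delta=s(m)\sigma(m')-s(m')\sigma(m)=m'\sigma(m)-m\sigma(m'). \]
If $\Delta\ne0$, the inner sum in \eqref{eq:CS} is $\Ot(V/y)$, by Lemma \ref{lem:pair}. If $\Delta=0$, then the prime $P^+(m)>y$ divides $m'\sigma(m)$ but not $\sigma(m)$, and so it divides $m'$. There are thus at most $M^2/y$ pairs with $\Delta=0$, and for these the inner sum is trivially $\Ot(V)$. Altogether, \eqref{eq:CS} is $\Ot(V^2M^2/y)=\Ot(x^2/y)$. This proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Related arithmetic functions}
As shown in \cite{PT23}, Theorem \ref{thm:main} stays true when $s(n)$ is replaced by $f(n)=n-\phi(n)$, $n+\tau(n)$, or $\beta(n)=\sum_{p\mid n}p$. Here $\phi$ is Euler's function and $\tau$ counts divisors. Our proof gives these results too.

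In each case $f(mP)=a(m)P+b(m)$ for $P\nmid m$, where $\gcd(a(m),b(m))$ divides $m$. Moreover, $f(m)$, $a(m)$, and $b(m)$ lie in $[1,x^2]$ for $1<m\le x$. So the proof of Lemma \ref{lem:small} applies with $\ell_m(v)=a(m)v+b(m)$. The rest of the argument needs only a set $\cM\subset(1,x]$ for which
\begin{enumerate}
\item[(a)] $\#\Omega\sim x$;
\item[(b)] $\gcd(a(m),b(m))$ has no prime factor exceeding $y$ when $m\in\cM$;
\item[(c)] given $m\in\cM$, only $O(M/y)$ elements $m'\le M$ of $\cM$ have $\Delta=0$.
\end{enumerate}

\subsection{The function $n-\phi(n)$}
Here $a(m)=m-\phi(m)$, $b(m)=\phi(m)$, and $\Delta=m\phi(m')-m'\phi(m)$. Replace $\sigma$ by $\phi$ in Lemma \ref{lem:typical}(ii) and in the definition of $\cM$. With $p-1$ in place of $p+1$ in the proof of that lemma, (a)--(c) follow as before.

\subsection{The function $n+\tau(n)$}
Here $a(m)=m$ and $b(m)=2\tau(m)$. Take $\cM=\{m\le x: P^+(m)>y\}$, so that (a) follows from Lemma \ref{lem:typical}. Every prime factor of $2\tau(m)$ is $O(\log x)$, which gives (b). It also gives (c), since $m\tau(m')=m'\tau(m)$ then forces $P^+(m)\mid m'$.

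\subsection{The function $\beta(n)$}
Here $a(m)=1$ and $b(m)=\beta(m)$. We again take $\cM=\{m\le x: P^+(m)>y\}$, and only (c) needs checking. Suppose that $\beta(m')=\beta(m)$, and write $m'=rq$ with $q=P^+(m')>y$. Then $r<M/y$, and $q$ equals $P^+(r)$ or $\beta(m)-\beta(r)$ according as $q$ does or does not divide $r$. So there are at most $2M/y$ such $m'$.

\end{document}
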